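\documentclass[leqno,a4paper,12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{Thm}{\indent Theorem}[section]
\newtheorem{Prop}[Thm]{\indent Proposition}
\newtheorem{Lem}[Thm]{\indent Lemma}
\newtheorem{Cor}[Thm]{\indent Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{\indent Definition}
\newtheorem{Rem}[Thm]{\indent Remark}
\newtheorem{Ex}[Thm]{\indent Example}
\newtheorem{Cons}[Thm]{\indent Construction}
\newtheorem{Ques}[Thm]{\indent Question}
\newenvironment{Proof}{{\it Proof.}\quad}{\hfill{\bf q.e.d.}\par\medskip}

\newcommand{\BA}{\mathbb{A}}
\newcommand{\BL}{\mathbb{L}}
\newcommand{\BP}{\mathbb{P}}
\newcommand{\BQ}{\mathbb{Q}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\Var}{\mathrm{Var}}

\begin{document}

\title{Kontsevich's theorem without completion\\ for normal crossing models}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
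\noindent
We show that two $K$-equivalent smooth varieties, which differ only inside
corresponding simple normal crossing divisors, have the same class up to torsion
in the Grothendieck ring of varieties, neither localized nor completed.
This applies to semistable minimal models of any dimension, and to the strata of
their special fibres.
\end{abstract}

\noindent {\footnotesize Math.\ Subj.\ Class.\ (2020) numbers: 14E18
(14C15, 14D06, 14E05, 14E30, 14J32).}

\tableofcontents

\setcounter{section}{-1}
\section{Introduction}

Let $k$ be a field of characteristic zero, $R = K_0(\Var_k)$ the Grothendieck ring
of $k$-varieties, and $\BL \in R$ the class of the affine line.
Following Batyrev's result on Betti numbers \cite{Ba}, Kontsevich proved that
\emph{$K$-equivalent} smooth varieties $X$ and $Y$ have the same image under
\[
R \longrightarrow R[\BL^{-1}] \longrightarrow \widehat{R[\BL^{-1}]} \; ,
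\]
the last ring being the completion for the filtration by dimension \cite{Ko,DL2}.
It is an open problem whether $[X] = [Y]$ holds in $R$ itself. \\

The classes on which the proof divides are not known to be harmless. Already
$\BL$ is a zero divisor \cite{Bo}. Arguments by weak factorization
(see \cite{BoL,Al}) avoid the completion, but invert the classes of projective
spaces instead. Refinements of Kontsevich's theorem, such as the invariance of
integral cohomology \cite{SS}, concern particular invariants of the class.
As far as we know, equality in $R$ has been obtained in two situations:
when the birational map is composed of flops which can be described explicitly,
and when $X$ and $Y$ are the special fibres of smooth proper families with isomorphic
generic fibres \cite{NS}. \\

We treat a class of $K$-equivalences, in arbitrary dimension, for which no such
description is available. Suppose that there are effective divisors
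$D \subset X$ and $D' \subset Y$ with simple normal crossing support, which have the same
pull-back to a common resolution, and outside of which the birational map is an isomorphism.
Then (Theorem~\ref{3A})
\[
[X] = [Y] \quad \text{in} \quad K_0(\Var_k) \otimes_\BZ \BQ \; .
\]
If $D$ and $D'$ are reduced, then the same is true, for each $j$, of the loci
where they have exactly $j$ branches (Theorem~\ref{3B}). The denominators are
controlled by a factorization of the map. In particular, the special fibre of a
semistable minimal model, for instance of a Kulikov model of a Calabi--Yau variety,
has a class in $R \otimes \BQ$ which does not depend on the model
(Theorem~\ref{4A}). \\

This is a partial solution of the problem. We do not treat arbitrary $K$-equivalences,
and in general, we do not remove the torsion. Note that $R$ contains elements
of every finite order \cite{BL}. \\

The proof compares two expansions of one zeta function. The first is the
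power series familiar from motivic integration \cite{DL2,LS}, which was studied for
Calabi--Yau degenerations in \cite{SV,HN}. It shows that $[X]-[Y]$ is killed by a power of
$\BL - 1$. The second is a lift to $R$ of the topological zeta function of
Denef and Loeser \cite{DL1}. It shows that an integer multiple of $[X]-[Y]$ vanishes after
localization at $\BL = 1$. Neither expansion is new in itself; what we use is that the two
conclusions are complementary. \\

Section~\ref{1} carries out this comparison for varieties linked by blow-ups; its
main result is Theorem~\ref{1G}. Section~\ref{2} defines the class of
$K$-equivalences under consideration, and links them by means of the weak factorization theorem.
Section~\ref{3} contains the main theorems, and a consequence for Chow motives
(Corollary~\ref{3D}). Section~\ref{4} is devoted to minimal models and other examples.
In Section~\ref{5}, we state what remains open. \\

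{\bf Notation and conventions}: A variety is a reduced separated $k$-scheme of finite type.
A \emph{simple normal crossing divisor} on a smooth variety $V$ is a normal crossing divisor
$E = \bigcup_{i \in I} E_i$ whose irreducible components $E_i$ are smooth. For $J \subset I$, put
\[
E_J := \bigcap_{i \in J} E_i \quad \text{and} \quad
E_J^\circ := E_J - \bigcup_{i \notin J} E_i \; ,
\]
so that $E_\emptyset^\circ = V - E$. The support of a divisor $D$ is denoted by $|D|$.
The letter $L$ is an indeterminate, and $R$ is considered as a $\BZ[L]$-algebra
\emph{via} $L \mapsto \BL$.

\section{Weighted pairs and blow-ups}
\label{1}

\begin{Def} \label{1A}
A \emph{weight} is a pair of integers $w = (a,N)$, with $a \ge 0$ and $N \ge 1$.
A \emph{weighted pair} $\mathcal{V} = (V,E,(w_i)_{i \in I})$ consists of a smooth irreducible variety $V$,
a simple normal crossing divisor $E = \bigcup_{i \in I} E_i$ on $V$, and a weight
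$w_i = (a_i,N_i)$ for each component $E_i$.
\end{Def}

\begin{Def} \label{1B}
(a)~Let $\mathcal{V}$ be a weighted pair. Let $C \subset E$ be a smooth irreducible closed sub-variety,
of codimension $c \ge 2$ in $V$, which has normal crossings with $E$.
Put $J_0 := \{ i \in I \, , \, C \subset E_i \}$ and $e := |J_0| \ge 1$.
The \emph{blow-up of $\mathcal{V}$ along $C$} is the following weighted pair. Its variety is the blow-up
of $V$ along $C$, and its divisor is the reduced pre-image of $E$. The strict transform of $E_i$ has weight
$w_i$, and the exceptional divisor has weight
\[
w_0 := \Bigl( c - e + \sum_{i \in J_0} a_i \; , \; \sum_{i \in J_0} N_i \Bigr) \; .
\]
(b)~A \emph{chain} is a finite sequence of weighted pairs, in which of any two consecutive members, one is
isomorphic to the other or to a blow-up of the other. The \emph{index} of the chain is the least common multiple
of the numbers $\gcd(a,N)$, where $(a,N)$ runs through the weights of all its members.
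\end{Def}

To a weight $w = (a,N)$, attach the rational function
\[
f_w := \frac{1-L}{1 - L^a T^N} \in \BQ(L,T) \; .
\]
For a finite set $W$ of weights, let $\Lambda_W \subset \BQ(L,T)$ be the $\BZ[L]$-algebra
generated by the $f_w$, $w \in W$. If $W$ contains the weights of $\mathcal{V}$, define
\[
\zeta(\mathcal{V}) := \sum_{J \subset I} [E_J^\circ] \otimes \prod_{i \in J} f_{w_i}
\; \in \; R \otimes_{\BZ[L]} \Lambda_W \; .
\]
The next computation is the usual one for stringy invariants. We give it in full,
since it matters that all divisions take place in $\BQ(L,T)$, and none in $R$.

\begin{Prop} \label{1C}
Let $\widetilde{\mathcal{V}}$ be a blow-up of $\mathcal{V}$, and let $W$ contain the weights of
$\widetilde{\mathcal{V}}$. Then
$\zeta(\widetilde{\mathcal{V}}) = \zeta(\mathcal{V})$ in $R \otimes_{\BZ[L]} \Lambda_W$.
\end{Prop}

\begin{Proof}
Keep the notation of Definition~\ref{1B}. The parts of the strata lying over $V - C$ contribute
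equally to both sides. Fix $J \supset J_0$, and consider the part lying over $C \cap E_J^\circ$.

The normal bundle of $C$ maps onto $\bigoplus_{i \in J_0} \mathcal{O}(E_i)|_C$. Therefore, Zariski
locally on $C$, the exceptional divisor is a product with $\BP^{c-1}$, on which the strict transforms
of the $E_i$, $i \in J_0$, cut out $e$ of the coordinate hyperplanes. For $i \in J - J_0$, the strict transform
of $E_i$ contains all fibres over $C \cap E_J^\circ$.
For $K \subset J_0$, consider the set of points of $\BP^{c-1}$ which lie on the hyperplanes indexed by
$K$, and on none of those indexed by $J_0 - K$. Its class is the value at $\BL$ of the polynomial
$h_K \in \BZ[L]$ given by
\[
(L-1) \, h_K =
\begin{cases}
L^{c-e} (L-1)^{e - |K|} & \text{if } K \ne J_0 \; , \\
L^{c-e} - 1 & \text{if } K = J_0 \; .
\end{cases}
\]
It is thus enough to prove the identity
\[
(\ast) \quad\quad
f_{w_0} \sum_{K \subset J_0} h_K \prod_{i \in K} f_{w_i} = \prod_{i \in J_0} f_{w_i}
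\]
in $\Lambda_W$, or equivalently, in $\BQ(L,T)$. Put $u_i := L^{a_i} T^{N_i}$, and
$u_0 := L^{c-e} \prod_{i \in J_0} u_i$. Then $L - 1 + f_{w_i} = u_i f_{w_i}$, whence
\[
(L-1) \sum_{K \subset J_0} h_K \prod_{i \in K} f_{w_i}
= L^{c-e} \prod_{i \in J_0} (L - 1 + f_{w_i}) - \prod_{i \in J_0} f_{w_i}
= (u_0 - 1) \prod_{i \in J_0} f_{w_i} \; .
\]
As $f_{w_0} = (L-1)/(u_0-1)$, this is $(\ast)$.
\end{Proof}

Define $s \in \BQ(L,T)$ by
\[
T = 1 + (L-1) s \; .
\]
This substitution is an algebraic replacement for $T = L^s$.
For a weight $w = (a,N)$, the polynomial $1 - L^a (1+(L-1)s)^N$ vanishes at $L=1$. Hence
\[
g_w := f_w^{-1} = \frac{1 - L^a \bigl( 1+(L-1)s \bigr)^N}{1-L}
\]
belongs to $\BZ[L,s]$.

\begin{Lem} \label{1D}
(a)~For $w = (a,N)$, we have $g_w(1,s) = a + Ns$. \\[0.1cm]
(b)~For $w = (1,N)$, we have $g_w(L,0) = 1$. \\[0.1cm]
(c)~For $w = (0,1)$, we have $g_w = s$.
\end{Lem}

\begin{Proof}
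For (a), differentiate the numerator with respect to $L$ at $L=1$. Parts (b) and (c) are read off
from the definition.
\end{Proof}

\begin{Lem} \label{1E}
Let $(a,N)$ be a weight, $d$ a positive multiple of $\gcd(a,N)$, and $A$ a $\BZ[1/d]$-module. Then
multiplication by $a + Ns$ is injective on $A[s]$.
\end{Lem}

\begin{Proof}
Suppose that $a + Ns$ kills $\sum_{i=0}^r x_i s^i$. This means that
\[
a x_0 = 0 \; , \quad a x_i = - N x_{i-1} \;\; (1 \le i \le r) \; , \quad N x_r = 0 \; .
\]
By ascending induction, every $x_i$ is killed by a power of $a$. By descending induction, it is
killed by a power of $N$. But $a$ and $N$ generate the unit ideal of $\BZ[1/d]$.
\end{Proof}

\begin{Def} \label{1F}
For a weighted pair $\mathcal{V}$, define two elements of $R[s]$ by
\[
G(\mathcal{V}) := \prod_{i \in I} g_{w_i}(\BL,s) \quad \text{and} \quad
\xi(\mathcal{V}) := \sum_{J \subset I} [E_J^\circ] \prod_{i \notin J} g_{w_i}(\BL,s) \; .
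\]
For two weighted pairs $\mathcal{V}$ and $\mathcal{V}'$, put
\[
\Delta(\mathcal{V},\mathcal{V}') := G(\mathcal{V}') \, \xi(\mathcal{V}) - G(\mathcal{V}) \, \xi(\mathcal{V}')
\in R[s] \; .
\]
\end{Def}

The polynomial $\Delta(\mathcal{V},\mathcal{V}')$ involves the weights of $\mathcal{V}$ and $\mathcal{V}'$ only.
The following result says that the intermediate members of a chain
contribute nothing but an integer denominator.

\begin{Thm} \label{1G}
Let $\mathcal{V}$ and $\mathcal{V}'$ be the ends of a chain of index $d$.
Then $\Delta(\mathcal{V},\mathcal{V}')$ is killed by a power of $d$.
\end{Thm}

\begin{Proof}
Write $\Delta$ for $\Delta(\mathcal{V},\mathcal{V}')$, and $W$ for the set of weights occurring in the chain.
Let $m$ be the total number of components of the divisors of $\mathcal{V}$ and $\mathcal{V}'$.
By Proposition~\ref{1C},
\[
(\ast\ast) \quad\quad \zeta(\mathcal{V}) = \zeta(\mathcal{V}') \quad \text{in} \quad R \otimes_{\BZ[L]} \Lambda_W \; .
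\]

We first show that $(1-\BL)^m \Delta = 0$. Since $N \ge 1$ for every weight, each $f_w$ expands
in $\BZ[L][[T]]$. This defines a ring homomorphism from $R \otimes_{\BZ[L]} \Lambda_W$ to $R[[T]]$.
It maps $\zeta(\mathcal{V})$ to $P(\mathcal{V})/Q(\mathcal{V})$, where
\[
Q(\mathcal{V}) := \prod_{i \in I} \bigl( 1 - \BL^{a_i} T^{N_i} \bigr)
\]
and
\[
P(\mathcal{V}) := \sum_{J \subset I} [E_J^\circ] \, (1-\BL)^{|J|} \prod_{i \notin J} \bigl( 1 - \BL^{a_i} T^{N_i} \bigr) \; .
\]
By $(\ast\ast)$, the polynomial $Q(\mathcal{V}') P(\mathcal{V}) - Q(\mathcal{V}) P(\mathcal{V}')$ vanishes in $R[[T]]$,
hence in $R[T]$. In this polynomial, we may substitute $1 + (\BL-1)s$ for $T$. Each factor
$1 - \BL^{a} T^{N}$ becomes $(1-\BL) \, g_{(a,N)}(\BL,s)$, and the result is $(1-\BL)^m \Delta$.

Next, $\Lambda_W$ is contained in the localization $\BZ[L,s][g_w^{-1} , w \in W]$. This defines a ring homomorphism
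from $R \otimes_{\BZ[L]} \Lambda_W$ to the corresponding localization of $R[s]$. It maps $\zeta(\mathcal{V})$ to
$\xi(\mathcal{V})/G(\mathcal{V})$. By $(\ast\ast)$, the image of $\Delta$ in this localization is zero.
In other words, $H \Delta = 0$ in $R[s]$, for some product $H \in \BZ[L,s]$ of polynomials $g_w$, $w \in W$.

Now let $A_j \subset R[1/d]$ be the annihilator of $(1-\BL)^j$, for $0 \le j \le m$. The image of
$\Delta$ in $R[1/d][s]$ lies in $A_m[s]$. Multiplication by $H$ respects the filtration of $A_m[s]$ by the $A_j[s]$.
On $(A_j/A_{j-1})[s]$, it is multiplication by $H(1,s)$. According to Lemma~\ref{1D}~(a), the latter is
a product of polynomials $a + Ns$, with $(a,N) \in W$. Each of them acts injectively, by Lemma~\ref{1E}.
Therefore, $H$ acts injectively on $A_m[s]$, and $\Delta$ vanishes in $R[1/d][s]$.
\end{Proof}

\section{Definitions}
\label{2}

Let $X$ and $Y$ be smooth irreducible varieties. They need not be proper.

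\begin{Def} \label{2A}
A birational map $\varphi: X \dashrightarrow Y$ is a \emph{$K$-equivalence} if there are a smooth variety $Z$
and proper birational morphisms $p: Z \to X$ and $q: Z \to Y$ with $\varphi = q \circ p^{-1}$, such that the
Jacobian divisors $K_{Z/X}$ and $K_{Z/Y}$ are equal.
\end{Def}

\begin{Def} \label{2B}
Let $\varphi$ be a $K$-equivalence. A pair of effective divisors $D \subset X$, $D' \subset Y$
is \emph{adapted to $\varphi$} if \\[0.1cm]
(1)~the supports $|D|$ and $|D'|$ are simple normal crossing divisors, \\[0.1cm]
(2)~$p^* D = q^* D'$, \\[0.1cm]
(3)~$\varphi$ restricts to an isomorphism from $X - |D|$ to $Y - |D'|$.
\end{Def}

Condition~(2) concerns the total divisors only. The components of $D$ need not correspond to those
of $D'$ under pull-back, and $\varphi$ is not supposed to be toroidal.

Fix an adapted pair. A valuation of the common function field has a centre on $X$ if and only if it has one on $Z$,
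if and only if it has one on $Y$. For a divisorial valuation $v$ with this property, write $a(v)$ for its
\emph{log discrepancy}, \emph{i.e.}, one plus its coefficient in the Jacobian divisor over $X$ of a model on which
it appears. Put $N(v) := v(D)$.
By Definitions~\ref{2A} and \ref{2B}~(2), one gets the same numbers from $Y$ and $D'$.

We use the weak factorization theorem in the following form.

\begin{Thm}[{\cite[Thm.~0.3.1 and the remarks following it]{AKMW}; see also \cite[Sect.~2]{Bi}}] \label{2C}
Let $\overline{X}$ and $\overline{Y}$ be smooth proper $k$-varieties, which contain a common dense open subset $U$
whose complements are simple normal crossing divisors. Then there are smooth proper varieties
\[
\overline{X} = \overline{V}_0 \; , \; \overline{V}_1 \; , \; \ldots \; , \; \overline{V}_l = \overline{Y}
\]
containing $U$ as a dense open subset, with the following properties.
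\begin{enumerate}
\item[(1)] Each $\overline{V}_i - U$ is a simple normal crossing divisor.
\item[(2)] Of two consecutive varieties, one is the blow-up of the other along a smooth centre, which is disjoint from $U$, and
has normal crossings with the complement of $U$.
\item[(3)] For some $i_0$, the identity of $U$ extends to a morphism $\overline{V}_i \to \overline{X}$ for all $i \le i_0$,
and to a morphism $\overline{V}_i \to \overline{Y}$ for all $i \ge i_0$.
\end{enumerate}
\end{Thm}

\begin{Cons} \label{2D}
Let $(D,D')$ be adapted to $\varphi$, and identify $U := X - |D|$ with $Y - |D'|$.
By the theorems of Nagata and Hironaka, there are smooth compactifications $\overline{X}$ of $X$ and
$\overline{Y}$ of $Y$ in which the complement of $U$ is a simple normal crossing divisor. Apply Theorem~\ref{2C}.

Let $V_i \subset \overline{V}_i$ be the pre-image of $X$ if $i \le i_0$, and the pre-image of $Y$ if $i \ge i_0$.
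The two definitions agree for $i = i_0$. Indeed, any point of $\overline{V}_{i_0}$ is the centre of a valuation, and this
valuation has a centre on $X$ if and only if it has one on $Y$.

For $i \le i_0$, the morphism $V_i \to X$ is proper, and the pre-image of $U$ is $U$.
The same holds over $Y$ for $i \ge i_0$. Therefore, every component of $V_i - U$ defines a
valuation $v$ with $N(v) \ge 1$. Give it the weight $(a(v),N(v))$. This defines weighted pairs
$\mathcal{V}_0, \ldots, \mathcal{V}_l$.

If $D$ and $D'$ are reduced, then $a(v) \ge N(v)$, since a reduced simple normal crossing pair is log canonical.
In that case, the weights $(a(v) - N(v), N(v))$ define weighted pairs
$\mathcal{V}_0^{\log}, \ldots, \mathcal{V}_l^{\log}$.
\end{Cons}

\begin{Prop} \label{2E}
(a)~The $\mathcal{V}_i$ form a chain. A component of $D$ or $D'$ of multiplicity $N$ has weight $(1,N)$. \\[0.1cm]
(b)~If $D$ and $D'$ are reduced, then the $\mathcal{V}_i^{\log}$ form a chain, of the same index.
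All components of $D$ and $D'$ have weight $(0,1)$.
\end{Prop}

\begin{Proof}
Blowing up one component at a time, we may suppose all centres to be irreducible. Two consecutive varieties both map to $X$,
or both map to $Y$; assume the former. The morphism between them is then an isomorphism, or the blow-up
$\pi: \widetilde{V} \to V$ of a centre $C$ as in Definition~\ref{1B}. With the notation of that definition,
\[
K_{V/X} = \sum_{i \in I} (a_i - 1) E_i \quad \text{and} \quad D|_V = \sum_{i \in I} N_i E_i \; .
\]
The exceptional divisor has multiplicity one in $\pi^* E_i$ if $i \in J_0$, and zero otherwise.
Its multiplicity in the pull-back of $D$ is thus $\sum_{i \in J_0} N_i$. Its coefficient in
$K_{\widetilde{V}/X} = K_{\widetilde{V}/V} + \pi^* K_{V/X}$ is $c - 1 + \sum_{i \in J_0} (a_i - 1)$, so that its log discrepancy
is $c - e + \sum_{i \in J_0} a_i$. This proves (a).

The rule of Definition~\ref{1B} is preserved under $(a,N) \mapsto (a-N,N)$, and so is $\gcd(a,N)$. This proves (b).
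\end{Proof}

\begin{Def} \label{2F}
An \emph{index of $(\varphi,D,D')$} is the index of any chain from $(X,|D|)$ to $(Y,|D'|)$, which factors $\varphi$,
and in which each component $v$ has weight $(a(v),N(v))$.
\end{Def}

Indices exist by Proposition~\ref{2E}~(a). The proof of part (b) applies to any chain as in Definition~\ref{2F}.

\section{Classes in the Grothendieck ring}
\label{3}

\begin{Thm} \label{3A}
Let $\varphi: X \dashrightarrow Y$ be a $K$-equivalence admitting an adapted pair $(D,D')$.
Then $[X] - [Y]$ has finite order in $K_0(\Var_k)$. More precisely, it is killed by a power of any
index of $(\varphi,D,D')$.
\end{Thm}

\begin{Proof}
Let $\mathcal{V}$ and $\mathcal{V}'$ be the ends of a chain as in Definition~\ref{2F}. Their weights are of the form $(1,N)$.
According to Lemma~\ref{1D}~(b), the polynomials $G(\mathcal{V})$ and $G(\mathcal{V}')$ have constant term one. For the
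same reason, the constant terms of $\xi(\mathcal{V})$ and $\xi(\mathcal{V}')$ are the sums of the classes of all strata,
\emph{i.e.}, $[X]$ and $[Y]$. The constant term of $\Delta(\mathcal{V},\mathcal{V}')$ is therefore $[X] - [Y]$, and
Theorem~\ref{1G} gives the claim.
\end{Proof}

The other coefficients of $\Delta$ give finer information. For a reduced simple normal crossing divisor
$D$, and $j \ge 1$, put
\[
D^{(j)} := \coprod_{|J| = j} D_J^\circ \quad \text{and} \quad D^{[j]} := \coprod_{|J| = j} D_J \; .
\]
Thus, $D^{(j)}$ is the locus where $D$ has exactly $j$ branches, and $D^{[j]}$ is the normalization of its closure.

\begin{Thm} \label{3B}
In the situation of Theorem~\ref{3A}, suppose $D$ and $D'$ to be reduced. Let $j \ge 1$. Then both
\[
[D^{(j)}] - [D'^{(j)}] \quad \text{and} \quad [D^{[j]}] - [D'^{[j]}]
\]
are killed by a power of any index of $(\varphi,D,D')$.
\end{Thm}

\begin{Proof}
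Use the chain from Proposition~\ref{2E}~(b). Let $m$ be the total number of components of $D$ and $D'$.
By Lemma~\ref{1D}~(c), and since $X - D \cong Y - D'$, the polynomial attached to its ends is
\[
\Delta = \sum_{j = 1}^{m} \bigl( [D^{(j)}] - [D'^{(j)}] \bigr) \, s^{m-j} \; .
\]
The first claim thus follows from Theorem~\ref{1G}. It implies the second, because
$[D^{[j]}] = \sum_{i \ge j} \binom{i}{j} [D^{(i)}]$, and likewise for $D'$.
\end{Proof}

If there is an index equal to one, or if there are two coprime indices, then all these equalities hold in $R$.
In any case, they are respected by every additive invariant of varieties with values in a torsion-free
group. No compatibility with the filtration by dimension is needed.

The hypothesis of Theorem~\ref{3A} can be made local over a common contraction.

\begin{Cor} \label{3C}
Let $f: X \to S$ and $f': Y \to S$ be crepant resolutions of a normal Gorenstein variety $S$.
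Suppose that $S$ is covered by Zariski open subsets $S_\alpha$ carrying effective Cartier divisors $B_\alpha$,
such that $f$ and $f'$ are isomorphisms over $S_\alpha - |B_\alpha|$, and such that $f^* B_\alpha$ and $f'^* B_\alpha$ have simple
normal crossing support. Then $[X] - [Y]$ has finite order in $K_0(\Var_k)$.
\end{Cor}

\begin{Proof}
We may suppose the covering to be finite. Over every non-empty intersection of some of the $S_\alpha$, the pull-backs of one
of the $B_\alpha$ form an adapted pair. Apply Theorem~\ref{3A} to each such intersection, and use inclusion and exclusion.
\end{Proof}

It is conjectured that $K$-equivalent smooth projective varieties have isomorphic Chow motives
(see \cite{Wa}, and \cite{LLW} for the case of ordinary flops). We obtain a stable form of this, with integer coefficients.
Write $h(V)$ for the integral Chow motive of a smooth projective variety $V$.

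\begin{Cor} \label{3D}
In the situation of Theorem~\ref{3A}, suppose $X$ and $Y$ to be projective. Then there are an integer $n \ge 1$
and an integral Chow motive $P$ such that
\[
h(X)^{\oplus n} \oplus P \cong h(Y)^{\oplus n} \oplus P \; .
\]
In the situation of Theorem~\ref{3B}, the same holds for $D^{[j]}$ and $D'^{[j]}$, as soon as $D$ and $D'$ are projective.
\end{Cor}

\begin{Proof}
By \cite{GS} (or \cite{Bi}), there is a homomorphism from $R$ to the Grothendieck group of the additive category of integral Chow motives,
mapping the class of a smooth projective $V$ to that of $h(V)$. Two objects of an additive category have the same
class if and only if they become isomorphic after adding a third.
\end{Proof}

\section{Examples}
\label{4}

Let $B$ be a smooth irreducible curve over $k$, and $b \in B$ a closed point. Fix a smooth irreducible variety $U$, which is
proper and flat over $B - \{b\}$. A \emph{normal crossing minimal model} of $U$ is a proper flat morphism $X \to B$
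extending $U \to B - \{b\}$, such that $X$ is smooth, the fibre $X_b$ has simple normal crossing support, and
$K_X$ is nef over $B$. It is \emph{semistable} if $X_b$ is reduced. \emph{Kulikov models} are the semistable models whose
canonical bundle is trivial near $X_b$; after shrinking $B$, they are minimal.

\begin{Thm} \label{4A}
Let $X$ and $Y$ be normal crossing minimal models of $U$. \\[0.1cm]
(a)~The reduced fibres $|X_b|$ and $|Y_b|$ have the same class in $K_0(\Var_k) \otimes \BQ$. \\[0.1cm]
(b)~If $X$ and $Y$ are semistable, then for all $j \ge 1$,
\[
[X_b^{(j)}] = [Y_b^{(j)}] \quad \text{and} \quad [X_b^{[j]}] = [Y_b^{[j]}] \quad \text{in} \quad K_0(\Var_k) \otimes \BQ \; .
\]
\end{Thm}

\begin{Proof}
Let $p: Z \to X$ and $q: Z \to Y$ be a common resolution over $B$. We recall why $K_{Z/X} = K_{Z/Y}$.
The divisor $F := K_{Z/X} - K_{Z/Y}$ is linearly equivalent to $q^* K_Y - p^* K_X$. Hence $-F$ is nef over $Y$.
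Moreover, $q_* F = q_* K_{Z/X}$ is effective. By the negativity lemma \cite[Lemma~3.39]{KM}, these two properties imply that
$F$ is effective. By symmetry, so is $-F$.

The fibres $X_b$ and $Y_b$, with their multiplicities, both pull back to the fibre of $Z$ over $b$. They form
an adapted pair. Since $[X] - [Y]$ is the difference of the classes of $|X_b|$ and $|Y_b|$, the claims follow from
Theorems~\ref{3A} and \ref{3B}.
\end{Proof}

\begin{Rem} \label{4B}
Let us compare part (b) with what is given by the known invariants of the generic fibre. Put $y_j := [X_b^{(j)}] - [Y_b^{(j)}]$.
The motivic nearby fibre \cite{NS} gives the single relation
\[
\sum_{j \ge 1} (1-\BL)^{j-1} y_j = 0
\]
in $R$. For Kulikov models, the motivic zeta function \cite{LS,SV,HN} separates the terms of this sum, in $R[\BL^{-1}]$.
Theorem~\ref{4A} removes the factors $(1-\BL)^{j-1}$, and the localization, at the cost of an integer.
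\end{Rem}

\begin{Ex} \label{4C}
Here is the simplest change of models. Let $F_1$, $F_2$ and $F$ be general forms on $\BP^n$, $n \ge 3$, of positive degrees, with
$\deg F = \deg F_1 + \deg F_2$. Near $t = 0$, the hypersurface $F_1 F_2 = t F$ in $\BP^n \times \BA^1$ is singular along
$t = F_1 = F_2 = F = 0$. Let $X$ and $Y$ be the blow-ups of the ideals $(F_1,t)$ and $(F_2,t)$.
On the chart of $X$ where $t = F_1 t'$, the functions $F_1$, $t'$ and $F$ are part of a system of coordinates. The special fibre is
given by $F_1 t' = 0$, and the flopping locus by $F_1 = F = 0$. The latter has codimension two, and lies in one component of the
special fibre. Its blow-up is also the blow-up of the flopping locus of $Y$. The only new weight is $(2,1)$, and the index is one.
Thus, the equalities of Theorem~\ref{3B} hold in $R$, as can be checked directly. Note that the
individual components change: a blow-up moves from one of them to the other.
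\end{Ex}

\begin{Ex} \label{4D}
The index need not be one. Let $X$ and $Y$ be the two small resolutions of the cone $xy = zw$, and $D$, $D'$ the
divisors of the function $xy$. They are reduced, and form an adapted pair. The flopping curve is the intersection of two components, and its
blow-up has weight $(2,2)$. This chain has index two. Here, $[X] = [Y]$ holds in $R$ all the same.
\end{Ex}

\begin{Ex} \label{4E}
One cannot replace $K$-equivalence by equality of the log canonical divisors. Let $D \subset X = \BA^2$ be the union of the axes,
$\pi: Y \to X$ the blow-up of the origin, and $D' = \pi^* D$. Conditions~(1)--(3) of Definition~\ref{2B} hold, and
$K_Y + |D'| = \pi^* (K_X + D)$. But $[Y] - [X] = \BL$ has infinite order.
\end{Ex}

\section{A question}
\label{5}

\begin{Ques} \label{5A}
Let $\varphi: X \dashrightarrow Y$ be a $K$-equivalence. \\[0.1cm]
(a)~Does $[X] - [Y]$ have finite order in $K_0(\Var_k)$, even if there is no adapted pair? \\[0.1cm]
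(b)~If there is an adapted pair, is $[X] - [Y]$ zero?
\end{Ques}

We indicate where the method stops in each case. As for (a), suppose that $D$ and $D'$ satisfy conditions (2) and (3) of
Definition~\ref{2B}, but not (1). Theorem~\ref{1G} still applies to log resolutions of $(X,D)$ and $(Y,D')$.
However, these have weights $w = (a,N)$ with $a > 1$, and $g_w(\BL,0) = [\BP^{a-1}]$. The constant term of $\Delta$
then involves classes of projective spaces as factors, and we do not know how to cancel them.

As for (b), Lemma~\ref{1E} fails for modules with $\ell$-torsion when a prime $\ell$ divides both $a$ and $N$.
Example~\ref{4D} shows that such weights occur. We know of no adapted pair for which $[X] - [Y]$ is non-zero.

\end{document}
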